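\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}

\begin{document}

\title[Ancient solutions to curvature flows of high degree]{On the classification of convex ancient solutions to curvature flows of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed, convex hypersurfaces of $\R^{n+1}$ contracting by speeds such as $|A|^\al$ with $\al>3$. For the mean curvature flow, an ancient solution of this kind with bounded eccentricity is a shrinking sphere. We show that for our speeds there is instead an infinite dimensional family of smooth, strictly convex ancient solutions with bounded eccentricity and type I curvature. We classify the rotationally symmetric solutions of bounded eccentricity that are sufficiently elongated: each is determined by a convex function, which is arbitrary up to a growth condition. Among weakly convex solutions this yields non-round shrinkers, breathers of every period, and a copy of every compact dynamical system without rest points, already for surfaces in $\R^3$. The proofs rest on a Hopf--Lax inequality, explicit barriers and a sliding argument with Minkowski combinations.
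\end{abstract}

\maketitle

\section{Introduction}

This paper is about closed, convex hypersurfaces of $\R^{n+1}$, $n\geq2$, that contract according to
\begin{equation}\label{flow}
\del_tX=-F\nu,\qquad F=f^\al,
\end{equation}
where $\al>1$, $\nu$ is the outer unit normal and $f$ depends on the principal curvatures. We fix an integer $1\leq d\leq n-1$ and make the following standing assumption.

\begin{ass}\label{ass}
Let $\Gamma_+$ be the positive cone of $\R^n$. The function $f\in C^\infty(\Gamma_+)\cap C^0(\bar\Gamma_+)$
\begin{enumerate}[(i)]
\item is symmetric, convex and homogeneous of degree one,
\item satisfies $f>0$ and $\del f/\del\kappa_i>0$ in $\Gamma_+$, and
\item satisfies, with $s$ in the first $d$ slots,
\[1\leq f(s,\dots,s,1,\dots,1)\leq1+Cs^\sigma\quad\text{for all }s\geq0,\]
for some $\sigma$ with $(\al-1)(\sigma-1)>2$.
\end{enumerate}
\end{ass}

Up to constant factors this covers $F=|A|^\al$ for $\al>3$ and $F=\kappa_1^\al+\dots+\kappa_n^\al$ for $\al>1+\sqrt2$. Speeds of both kinds were studied for surfaces by Schn\"urer \cite{Sch} and Franzen \cite{Fr}. Taking for $f$ a power mean with large exponent gives examples in every degree $\al>1$.

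Bryan, Ivaki and Scheuer \cite{BIS} found that in the sphere weak parabolicity suffices for rigidity. There, a strictly convex ancient solution whose mean curvature is bounded backwards in time consists of geodesic spheres, however degenerate the speed. The Euclidean counterpart of their hypothesis is that the solution does not degenerate at its own scale. For the mean curvature flow, a closed, convex ancient solution is a shrinking sphere as soon as it has bounded eccentricity, or diameter $O(\sqrt{-t})$, or curvature $O(1/\sqrt{-t})$; see Huisken and Sinestrari \cite{HS} and Haslhofer and Hershkovits \cite{HH}. Versions for speeds of degree one are due to Langford and Lynch \cite{LL} and Lynch \cite{Ly}. In higher degree, Risa and Sinestrari proved rigidity under a strong pinching condition \cite{RS1}, and constructed non-spherical solutions whose eccentricity is unbounded \cite{RS2}.

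We show that under Assumption \ref{ass} the three conditions, even taken together, leave a whole function undetermined. Write points of $\R^{n+1}$ as $(x,y)\in\R^d\times\R^{n+1-d}$, and for $t<0$ let
\[R=R(t)=\big((\al+1)|t|\big)^{\frac1{\al+1}}.\]
The cylinders $\{|y|=R\}$ move by \eqref{flow}. By a \emph{solution} we mean a family of convex bodies $K_t$ obtained as a limit of smooth, strictly convex solutions; see Lemma \ref{weak}.

\begin{defn}
An ancient solution is \emph{$\Lambda$-elongated} if it is invariant under rotations of $y$ and, for some $C$ and all sufficiently negative $t$,
\[\{(x,0):|x|\leq\Lambda R\}\subset K_t\subset B_{CR}.\]
It has \emph{profile} $g\colon\R^d\to\R$ if the radius $r$ of its section over $x$ satisfies
\[r^2=R^2-R^{1-\al}\big(g(x)+o(1)\big)\]
as $t\to-\infty$, locally uniformly in $x$.
\end{defn}

Our main result is the following classification.

\begin{thm}\label{main}
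There are constants $\Lambda,\e>0$, depending only on $f$, $\al$ and $d$, with the following properties.
\begin{enumerate}[(i)]
\item Every $\Lambda$-elongated ancient solution has a profile $g$. It is convex and
\begin{equation}\label{growth}
0<\liminf_{|x|\to\infty}\frac{g(x)}{|x|^{\al+1}}\leq\limsup_{|x|\to\infty}\frac{g(x)}{|x|^{\al+1}}<\infty.
\end{equation}
\item For all sufficiently negative times, the inradius and circumradius of such a solution are comparable to $R$, and $|A|\leq C/R$. It is not a shrinking sphere.
\item Two $\Lambda$-elongated ancient solutions with the same profile coincide.
\item Every convex function satisfying \eqref{growth} with upper limit less than $\e$ is the profile of a $\Lambda$-elongated ancient solution. If moreover $g$ is smooth and $c\leq D^2g\leq C(1+|x|)^{\al-1}$ for some $c,C>0$, then the solution is smooth and strictly convex until it shrinks to a point.
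\end{enumerate}
\end{thm}

For non-smooth solutions, the bound $|A|\leq C/R$ means that a ball of radius comparable to $R$ rolls freely inside $K_t$.

Parabolic dilations act on profiles by $g\mapsto\lambda^{\al+1}g(\cdot/\lambda)$, so the theorem describes the dynamics of the rescaled flow as well. Let $\mathcal P$ be the space of functions $P\in C^{1,1}(\R)$ with $|P|,|P'|,|P''|\leq1$. It is compact under locally uniform convergence.

\begin{cor}\label{chaos}
There is a compact, dilation invariant family $\mathcal K$ of non-spherical solutions on $(-\infty,0)$, shrinking to the origin and satisfying the bounds of Theorem \ref{main}(ii) for all $t<0$, on which the action of the dilations is topologically conjugate to the translation flow on $\mathcal P$. Moreover:
\begin{enumerate}[(i)]
\item $\mathcal K$ contains a continuum of homothetically shrinking solutions, and non-homothetic solutions that are periodic after rescaling, with any prescribed period.
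\item Every continuous flow without rest points on a compact metric space embeds in $\mathcal K$.
\item There is a smooth, strictly convex ancient solution whose set of blow-down limits is $\mathcal K$, and a convex $C^2$ hypersurface whose flow has $\mathcal K$ as its set of blow-up limits.
\end{enumerate}
\end{cor}

Part (i) should be compared with the theorem of Gao, Li and Wang \cite{GLW}, which builds on \cite{BCD}, that smooth, \emph{strictly} convex shrinkers for these speeds are round. It also shows that no scale invariant functional of convex bodies is strictly monotone along all non-homothetic solutions. Monotone entropies are a main tool for other speeds of high degree, most recently in \cite{LWZZ}.

The mechanism is that the linearized flow has no diffusion along the axis of the cylinder. Each section therefore shrinks almost independently, and $g$ records when it is due to vanish. The sections interact only through a nonlinear term, whose total effect backwards in time is finite when $(\al-1)(\sigma-1)>2$. The growth rate \eqref{growth} makes length and radius shrink at the same rate. The closest earlier work is that of Andrews, McCoy and Zheng \cite{AMZ}, who showed that such degeneracy can make cylindrical regions persist and cause collapse to a segment or a disc. Producing complicated asymptotics from the dilations of a prescribed function is an idea we borrow from V\'azquez and Zuazua \cite{VZ}. Our sliding argument adapts Krasnosel'skii's uniqueness method for concave operators \cite{Kra}.

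The classification does not cover solutions that lack rotational symmetry or are not $\Lambda$-elongated. The non-round singularities in Corollary \ref{chaos} come from weakly convex data, so they do not settle whether strictly convex hypersurfaces always shrink to round points. The bound on the exponents is necessary for profiles to exist (Remark \ref{sharp}), but we do not claim spherical rigidity below it.

Section \ref{prelim} collects the basic properties of the flow, and Section \ref{barriers} contains the barriers. In Section \ref{backwards} we show that elongated solutions have profiles. In Section \ref{class} we prove uniqueness and existence, and in Section \ref{examples} we deduce Corollary \ref{chaos} and give explicit examples.

\section{Preliminaries}\label{prelim}

Throughout we put
\[p=\al+1,\qquad\be=\al-1,\qquad\mu=\min\{2\al,\sigma\be\}.\]
Assumption \ref{ass}(iii) gives $\mu>p$. Since $f$ is convex and symmetric, it is comparable to $|A|$, and its largest partial derivative belongs to the largest curvature. Hence $F^{kl}(h^2)_{kl}$ is comparable to $F^{1+1/\al}$. As a function of the inverse of the Weingarten map, $f$ is convex, decreasing and homogeneous of degree $-1$. In that variable $F$ is therefore convex and $1/f$ is concave.

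\begin{lemma}\label{smooth}
A smooth, closed, strictly convex solution starting at time $t_0$ remains so until it shrinks to a point. It satisfies
\begin{equation}\label{odes}
\frac d{dt}\max F\leq C(\max F)^{2+\frac1\al},\qquad\frac d{dt}\max\frac F{\kappa_{\min}}\leq\be\max F^2.
\end{equation}
In each fixed direction, its support function $u$ is a concave function of $(t-t_0)^{1/p}$.
\end{lemma}

\begin{proof}
With $\Box=F^{kl}\nabla_k\nabla_l$, the evolution equations \cite[Chapter 2]{Ge} are
\begin{align*}
(\del_t-\Box)F&=F^{kl}(h^2)_{kl}F,\\
(\del_t-\Box)h_i^j&=F^{kl}(h^2)_{kl}h_i^j-\be F(h^2)_i^j+F^{kl,rs}\nabla_ih_{kl}\nabla^jh_{rs}.
\end{align*}
The last term is non-negative, as $F$ is convex. The maximum principle gives \eqref{odes} and shows that $\min\kappa_{\min}$ does not decrease. Tso's estimate \cite{Ts} bounds $F$, and hence $|A|$, as long as the inradius is bounded below. The principal curvatures then stay in a compact subset of $\Gamma_+$, and the Krylov and Schauder estimates \cite{Kr} continue the solution. So the inradius tends to zero at the final time. Since the radii of curvature are bounded, so does the diameter.

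Andrews' Harnack inequality \cite{An} states that, when $1/f$ is concave in the inverse Weingarten map, $(t-t_0)^{\al/p}F$ is non-decreasing at fixed normal. As $\del_tu=-F$, this is the last claim.
\end{proof}

A convex body is a compact, convex set with non-empty interior. Convergence of convex bodies refers to the Hausdorff distance.

\begin{lemma}\label{weak}
The flow and its lifespan $T$ extend continuously to all convex bodies. The extension $K\mapsto K_t$, $0\leq t<T(K)$, is a semiflow that preserves inclusions and commutes with isometries and parabolic dilations. For $0\leq\theta\leq1$ and $t<\min\{T(K),T(K')\}$,
\begin{equation}\label{mink}
\big(\theta K+(1-\theta)K'\big)_t\supset\theta K_t+(1-\theta)K'_t.
\end{equation}
\end{lemma}

\begin{proof}
Let the origin be interior to $K$. Two good smooth, strictly convex approximations $Q,Q'$ satisfy $\lambda^{-1}Q\subset Q'\subset\lambda Q$ with $\lambda$ close to $1$. By avoidance and scaling,
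\[\lambda^{-1}Q_{\lambda^pt}\subset Q'_t\subset\lambda Q_{\lambda^{-p}t}.\]
By the concavity in Lemma \ref{smooth}, the support functions are equicontinuous in $t$ on compact subsets of $[0,T)$, and $Q_t$ contains a translate of $(1-(t/T(Q))^{1/p})Q$. Hence the lifespans converge and the $Q_t$ converge to convex bodies, independently of the approximation.

For smooth solutions, \eqref{mink} follows from the comparison principle. Indeed, $F$ is a convex function of $\nabla^2u+u\,\mathrm{id}$, so convex combinations of support functions are subsolutions of $\del_tu=-F$. All the stated properties pass to the limit.
\end{proof}

For $t<0$ we also write $K(R)$ for $K_t$. Larger $R$ means earlier time, and $\del_tR=-R^{-\al}$. We call a solution \emph{symmetric} if it is invariant under rotations of $y$. In that case we define
\[\varphi(x,R)=R^\be(R^2-r^2),\qquad\Phi(x,R)=2R^\al(R-r),\]
where $r$ is the radius of the section of $K(R)$ over $x$. Both are $+\infty$ if the section is empty. The profile is the limit of $\varphi$. The function $\Phi$ is convex in $x$, and $\varphi$ has convex sublevel sets. Where they are finite, $\varphi\leq R^p$ and
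\begin{equation}\label{phiPhi}
\varphi=\Phi-\frac{\Phi^2}{4R^p},\qquad\varphi\leq\Phi\leq2\max\{\varphi,0\}.
\end{equation}

\section{Barriers}\label{barriers}

We begin with an inequality of Hopf--Lax type, which confines a solution from outside.

\begin{lemma}\label{HL}
Let $K$ be a symmetric solution and $0<R_1<S$. Then for every $x_1$,
\[\varphi(x_1,R_1)\geq\min_x\big(\varphi(x,S)+R_1^\be|x-x_1|^2\big).\]
\end{lemma}

\begin{proof}
By approximation we may assume that $K$ is smooth and strictly convex. For $R>R_1$ consider
\[\Theta=R^\be(R^2-|y|^2)+\frac{|x-x_1|^2}{R_1^{-\be}-R^{-\be}},\]
and define $\varrho$ by $|D\Theta|=2R^\be\varrho$. Differentiation gives
\[\del_t\Theta=-p+\be\varrho^2/R^2.\]
As $\Theta$ is strictly concave in $y$, its minimum over $K(R)$ is attained on the boundary, where $D\Theta=-2R^\be\varrho\,\nu$. The second order condition there gives $\varrho\,h(e,e)\geq1$ for unit tangent vectors $e$ in the $y$-factor. These span a space of dimension at least $n-d$, so $F\geq\varrho^{-\al}$. Thus
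\[\frac d{dt}\min_{K(R)}\Theta\geq-p+\be(\varrho/R)^2+2(\varrho/R)^{-\be}\geq0\]
by the inequality of arithmetic and geometric means. Now let $R\downarrow R_1$, testing the minimum with the points of $K(R_1)$ over $x_1$.
\end{proof}

A family of convex bodies with $C^2$ boundary is an \emph{inner barrier} if its inward normal speed is at least $F$. A solution that contains an inner barrier at one time continues to exist and to contain it. For smooth solutions this is the avoidance principle, and in general we approximate from outside.

\begin{lemma}\label{inner}
For every sufficiently large $q$ there is $\e_1=\e_1(q)>0$ with the following property. Let $0\leq b\leq S$, and let $\gamma\in C^2(\R^d)$ be convex with
\begin{equation}\label{gamma}
|D^j\gamma(x)|\leq\e_1(|x|+b)^{p-j}\qquad\text{for }|x|\leq(q+1)S,\quad j=0,1,2.
\end{equation}
Put
\[\psi(\xi,R)=\Big(\frac{|\xi|}q\Big)^q+\e_1\Big(|\xi|^\mu+\Big(\frac bR\Big)^\mu\Big)+R^{-p}\gamma(R\xi).\]
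Then, for positive $R\in[b,S]$, the sets $\{|y|^2\leq R^2(1-\psi(x/R,R))\}$ form an inner barrier. They lie in $\{|x|\leq(q+1)R\}$, and they contain $\{|x|\leq qR/2,\ |y|\leq R/2\}$.
\end{lemma}

\begin{proof}
Write $\psi=\tau+\chi$ with $\tau=(|\xi|/q)^q$, and let $Z=|\xi|+b/R$. Constants $C$ do not depend on $q$, while $C_q$ may. We have $|D\tau|=\tau^{1-1/q}$ and $|D^2\tau|\leq\tau^{1-2/q}$. For $|\xi|\leq q+1$ and $\e_1$ small,
\[|D^j\chi|\leq C_q\e_1Z^{p-j}\leq\tfrac1{100},\qquad j=0,1,2.\]
Since $\psi$ is convex and $\tau\geq2$ at $|\xi|=q+1$, the sets are convex and the two inclusions hold.

On the boundary we have $\tau\leq2$, and $|D\psi|\geq0.48$ wherever $\psi\geq1/2$. Therefore
\[w:=1-\psi+\tfrac14|D\psi|^2\in[\tfrac1{20},C].\]
The boundary is the zero set of $\frac12(|y|^2+R^2\psi-R^2)$. This function has gradient of length $\varrho=R\sqrt w$ and Hessian $\mathrm{diag}(\frac12D^2\psi,\mathrm{id})$. So $n-d$ principal curvatures equal $1/\varrho$, and the other $d$ are at most $k/\varrho$, where
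\[k=\tfrac12|D^2\psi|+\frac{|D\psi|^2}{4w}\leq C.\]
By Assumption \ref{ass}(iii) and Taylor expansion,
\begin{align*}
R^\be\varrho F&\leq w^{-\be/2}(1+Ck^\sigma)\leq1+\tfrac\be2\psi+C\big(\psi^2+|D\psi|^2+|D^2\psi|^\sigma\big)\\
&\leq1+\tfrac\be2\psi+C\tau+C_q\e_1^{\min\{2,\sigma\}}Z^\mu,
\end{align*}
provided that $\sigma(1-2/q)\geq1$. On the other hand, the inward normal speed $v$ satisfies
\begin{align*}
R^\be\varrho v&=1-\psi+\tfrac12(\xi\cdot D\psi-R\,\del_R\psi)\\
&=1+\tfrac\be2\psi+\frac{q-p}2\tau+\frac{\mu-p}2\e_1\Big(|\xi|^\mu+\Big(\frac bR\Big)^\mu\Big).
\end{align*}
Since $\mu>p$ and $\sigma>1$, we obtain $v\geq F$ by taking first $q$ large and then $\e_1$ small.
\end{proof}

Fix one such $q$ and its $\e_1$, and put $L=2q+5$. Fix $\e_2>0$ so small that
\[\gamma(x)=\e_2\Big(|x|^p+\frac{\lambda|x|^{p+1}}{(q+1)S}\Big)\]
satisfies \eqref{gamma} with $b=0$ for all $\lambda\in[0,1]$. Define
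\[V_\lambda=\Big\{|y|^2+\Big(\frac{|x|}q\Big)^q+\e_1|x|^\mu+\e_2|x|^p+\frac{\lambda\e_2}{q+1}|x|^{p+1}\leq1\Big\}.\]
By Lemma \ref{inner},
\begin{equation}\label{V}
RV_0\ \ (R>0)\quad\text{and}\quad RV_{R/S}\ \ (0<R\leq S)\quad\text{are inner barriers.}
\end{equation}

\begin{cor}\label{survive}
Suppose that a symmetric solution satisfies
\[\varphi(x_0+x,S)\leq a+2^{-p}\e_2|x|^p\qquad\text{for }|x|\leq LS,\]
where $|a|<S^p$. Then it exists and contains $(x_0,0)$ at all later times $t<-a/2$.
\end{cor}

\begin{proof}
Let $\tilde S^2=S^2-aS^{-\be}$, so that $0<\tilde S<2S$. The hypothesis gives $(x_0,0)+\tilde SV_0\subset K(S)$. This barrier vanishes at time $(\tilde S^p-S^p)/p$, which is at least $-a/2$ by convexity.
\end{proof}

Together the two barriers show that $\varphi$ hardly changes while $|x|$ is small compared to $R$.

\begin{lemma}\label{frozen}
There are $\e_3,\delta,C>0$ with the following property. Let $0\leq b\leq S$, and suppose that a symmetric solution satisfies
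\begin{equation}\label{hyp}
\varphi(\cdot,S)\geq-\e_3b^p\ \text{ on }\R^d,\qquad\varphi(x,S)\leq\e_3(|x|+b)^p\ \text{ for }|x|\leq LS.
\end{equation}
Then, for all $R>0$ and $x_0$ with $z:=|x_0|+b\leq R\leq S$,
\[|\varphi(x_0,R)-\varphi(x_0,S)|\leq Cz^p(z/R)^\delta.\]
\end{lemma}

\begin{proof}
Since \eqref{hyp} persists when $b$ is increased, we may assume $z>0$. By \eqref{hyp}, \eqref{phiPhi} and the convexity of $\Phi$,
\begin{equation}\label{lip}
|D\varphi(x,S)|\leq C\e_3(|x|+b)^\al\qquad\text{for }|x|\leq(q+2)S.
\end{equation}
Let $\ell\in[z,R]$. As $z^\al|x|\leq z^{2\al}\ell^{-\be}+\ell^\be|x|^2$, we have for $|x|\leq(q+1)S$
\[\varphi(x_0+x,S)\leq\gamma(x):=\varphi(x_0,S)+C\e_3\big(z^{2\al}\ell^{-\be}+\ell^\be|x|^2+|x|^p\big).\]
If $\e_3$ is small, $\gamma$ satisfies \eqref{gamma} with $\ell$ in place of $b$. The corresponding barrier, centred at $x_0$, starts inside $K(S)$. Hence
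\[\varphi(x_0,R)\leq\varphi(x_0,S)+Cz^{2\al}\ell^{-\be}+\e_1\ell^\mu R^{p-\mu}.\]
Take $\ell=z(R/z)^\vartheta$ with $\vartheta=(\mu-p)/2\mu$. This gives the upper bound with $\delta=\min\{\vartheta\be,(\mu-p)/2\}$.

For the lower bound we use Lemma \ref{HL}. If $|x-x_0|\geq z$, then
\[\varphi(x,S)+R^\be|x-x_0|^2\geq(1-\e_3)z^p\geq\varphi(x_0,S).\]
If $|x-x_0|<z$, then by \eqref{lip} the left side is at least $\varphi(x_0,S)-Cz^{2\al}R^{-\be}$.
\end{proof}

\section{Elongated Solutions and Backwards Limit}\label{backwards}

We now fix $\Lambda\geq16L$ such that
\[(16/\Lambda)^p\leq\min\{\e_3,2^{-p}\e_2\}.\]
The definition of an elongated solution says little about its radius. The first step is to show that the radius agrees with that of the cylinder up to $O(R^{-\al})$.

\begin{lemma}\label{cusp}
For every $\Lambda$-elongated ancient solution there is $R_0$ such that, for $R\geq R_0$,
\[\Phi(\cdot,R)\geq-R_0^p\ \text{ on }\R^d,\qquad\Phi(x,R)\leq2R_0^p+2\Big(\frac{2|x|}\Lambda\Big)^p\ \text{ for }|x|\leq\frac{\Lambda R}2.\]
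\end{lemma}

\begin{proof}
Let $T$ be the extinction time. Choose $R_0$ such that $R_0^p>4T$ and the inclusions defining elongation hold for $R\geq R_0$. Fix $R\geq R_0$, let $-m$ be the minimum of $\Phi(\cdot,R)$, and let it be attained at $x_*$. By convexity,
\begin{equation}\label{78}
\Phi\big(\tfrac78x_*+x,R\big)\leq-\tfrac78m+\tfrac18\Phi(8x,R).
\end{equation}
We have $\Phi\leq2R^p$ on the ball of radius $\Lambda R$. If $m\geq R^p$, the right side of \eqref{78} is therefore at most $-R^p/2$ for $|x|\leq LR$. Corollary \ref{survive} then gives $T\geq R^p/4$, a contradiction. Hence
\[\ell:=\max\{m,R_0^p\}^{1/p}\leq R,\]
and $\varphi(\cdot,R)\geq-2\ell^p$ by \eqref{phiPhi}.

Let $R_1\in[\ell,R]$ and $|x_1|\leq\Lambda R_1$. Then $\varphi(x_1,R_1)\leq R_1^p$. By Lemma \ref{HL} there is a point $x$ with $\varphi(x,R)\leq R_1^p$ and $|x-x_1|\leq2R_1$. The convex set $\{\varphi(\cdot,R)\leq R_1^p\}$ therefore contains the ball of radius $(\Lambda-2)R_1$. Choosing $R_1=\max\{\ell,2|x|/\Lambda\}$ yields
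\begin{equation}\label{upper}
\Phi(x,R)\leq2\ell^p+2(2|x|/\Lambda)^p\qquad\text{for }|x|\leq\Lambda R/2.
\end{equation}

Suppose that $m>R_0^p$, so that $\ell^p=m$. By \eqref{upper}, the right side of \eqref{78} is at most $-m/2+(16|x|/\Lambda)^p$ for $|x|\leq LR$. Corollary \ref{survive} gives $T\geq m/4$, again a contradiction. So $m\leq R_0^p$, and \eqref{upper} holds with $\ell=R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
By Lemma \ref{cusp}, hypothesis \eqref{hyp} holds with $b=\Lambda R_0$ for all $S\geq b$. Lemma \ref{frozen} shows that $\varphi(\cdot,R)$ converges locally uniformly to a function $g$. Together with \eqref{phiPhi} it gives, more precisely,
\begin{equation}\label{asym}
\Phi(x,R)=g(x)+o\big((1+|x|)^p\big)\qquad\text{as }\frac{1+|x|}R\to0.
\end{equation}
Hence $g$ is convex, bounded below and $O(|x|^p)$ at infinity.

For the lower growth bound, fix $x_0$ and put $a=|g(x_0)|+R_0^p+1$. For large $S$ and $|x|\leq LS$,
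\[\Phi\big(\tfrac12x_0+x,S\big)\leq\tfrac12\Phi(x_0,S)+\tfrac12\Phi(2x,S)\leq a+(4|x|/\Lambda)^p.\]
By Corollary \ref{survive}, $(x_0/2,0)\in K(R)\subset B_{CR}$ whenever $R^p>pa/2$. Thus $|x_0|^p\leq C(|g(x_0)|+1)$, which proves (i).

The body $K(R)$ contains $\{|x|\leq\Lambda R,\ y=0\}$, and its section over $x=0$ has radius $(1+o(1))R$. So it contains a ball of radius $cR$. Next, approximate $K_{2t}$ by smooth, strictly convex bodies. The concavity in Lemma \ref{smooth}, used on $[2t,t/2]$, bounds their speed at time $t$ by $CR/|t|=CR^{-\al}$. Hence their curvatures are at most $C/R$, and the rolling ball property passes to the limit. Finally, a shrinking sphere has radius asymptotic to $f(1,\dots,1)^{\al/p}R$. As $f(1,\dots,1)>1$, it has no profile.
\end{proof}

\section{Sliding and Classification}\label{class}

\subsection{Uniqueness}
The profile only describes a solution near $\{x=0\}$. To reach the ends, we take Minkowski combinations of one solution with a barrier and slide them inside the other solution.

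\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $K^1,K^2$ have the same profile $g$, and let $R_0$ serve for both in Lemma \ref{cusp}. Put $B=R_0^p+1$. For $t<-B$ define
\[\tilde R(t)=R(t+B),\qquad W_t=\tilde R(t)V_1.\]
We claim that for each $\bar\theta<1$ the inclusion
\begin{equation}\label{slide}
K^1_t\supset\theta K^2_t+(1-\theta)W_t\qquad\text{for all sufficiently negative }t
\end{equation}
holds with $\theta=\bar\theta$.

\emph{Step 1: The start.} Write $\Phi_1,\Phi_2,\Phi_W$ for the functions $\Phi$ of the three families. The sections of $W_t$ have radius at most $\tilde R-\frac12\e_2\tilde R^{-\al}|x|^p$, and $R-\tilde R\geq BR^{-\al}$. With Lemma \ref{cusp} we get
\begin{equation}\label{gap}
\Phi_W\geq2B+\e_2|x|^p,\qquad\Phi_1\leq2B-2+\tfrac12\e_2|x|^p\quad\text{for }|x|\leq LR.
\end{equation}
The first inequality holds for all $x$, and $W_t\subset\{|x|\leq LR\}$. So \eqref{slide} holds with $\theta=0$.

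\emph{Step 2: Directions almost normal to the axis.} In the direction $(s,\omega)$ with $|\omega|=1$, a symmetric body has support function
\[R+\tfrac12R^{-\al}\Phi^*(\zeta),\qquad\zeta=2R^\al s,\]
where $\Phi^*$ is the Legendre transform in $x$. Let $|s|+1/R\to0$, so that $1+|\zeta|^{1/\al}=o(R)$. By \eqref{gap},
\[\Phi_1^*(\zeta)-\Phi_W^*(\zeta)\geq c(1+|\zeta|^{p/\al}).\]
By \eqref{growth} and \eqref{asym}, there is a constant $M$ such that $\Phi_2(x)-\Phi_2(0)>|\zeta||x|$ on the sphere $|x|=M(1+|\zeta|^{1/\al})$. By convexity, the supremum defining $\Phi_2^*(\zeta)$ is attained inside this sphere. Applying \eqref{asym} to both solutions gives
\[\Phi_2^*(\zeta)-\Phi_1^*(\zeta)\leq o(1+|\zeta|^{p/\al}).\]
Consequently there is $s_0=s_0(\bar\theta)>0$ such that
\[\theta\Phi_2^*+(1-\theta)\Phi_W^*\leq\Phi_1^*\]
for all $\theta\in[0,\bar\theta]$, all $|s|\leq s_0$ and all large $R$.

\emph{Step 3: The other directions.} Suppose that \eqref{slide} holds for some $\theta<\bar\theta$. Evolve the inclusion from an earlier time $t'$ to $t$. By \eqref{mink} and \eqref{V}, we may replace $V_1$ by $V_{\tilde R(t)/\tilde R(t')}$. Letting $t'\to-\infty$ we find
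\begin{equation}\label{better}
K^1_t\supset\theta K^2_t+(1-\theta)\tilde R(t)V_0
\end{equation}
for every $t<-B$ at which both solutions exist.

A boundary point of $V_1$ with $x\neq0$ is interior to $V_0$, and at $x=0$ the normal of $V_1$ has no $x$-component. So on the unit vectors not covered by Step 2, the support function of $V_0$ exceeds that of $V_1$ by at least some $c_0=c_0(s_0)>0$. As $K^2_t\subset B_{CR}$, \eqref{better} allows us to increase $\theta$ in these directions by $(1-\bar\theta)c_0/2C$. By Step 2, \eqref{slide} persists under this increase as long as $\theta\leq\bar\theta$. After finitely many steps we reach $\bar\theta$, proving the claim.

Now let $\theta\to1$ in \eqref{better} at a fixed time. We obtain $K^1_t\supset K^2_t$ for all sufficiently negative $t$. The reverse inclusion follows in the same way.
\end{proof}

\subsection{Existence}
Consider convex functions $g$ with
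\begin{equation}\label{G}
\max\{-\e b^p,\ c_1|x|^p-C_1\}\leq g(x)\leq\e(|x|+b)^p,
\end{equation}
where $b,C_1\geq0$ and $c_1>0$. For positive $S\geq b$, let $K^{g,S}$ be the solution starting from
\[K^{g,S}(S)=\{|y|^2\leq S^2-S^{-\be}g(x)\}.\]

\begin{prop}\label{exist}
If $\e>0$ is small enough, then $K^{g,S}$ converges as $S\to\infty$ to a $\Lambda$-elongated ancient solution $K^g=K^{g,\infty}$ with profile $g$. More generally, $K^{g_j,S_j}\to K^g$ whenever $S_j\to\infty$ in $(0,\infty]$, $g_j\to g$ locally uniformly, and \eqref{G} holds with constants independent of $j$. If $b=C_1=0$, then
\[B_{R/2}\subset K^{g,S}(R)\subset B_{CR}\qquad\text{for all }0<R\leq S.\]
\end{prop}

\begin{proof}
Apply Lemma \ref{inner} with $2\Lambda$ in place of $q$ and with $\gamma=2^p\e(|x|^p+b^p)\geq g$. This is permitted when $\e$ is small. We find
\begin{equation}\label{in}
K^{g,S}(R)\supset\{|x|\leq\Lambda R,\ |y|\leq R/2\}\qquad\text{for }b\leq R\leq S.
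\end{equation}
By Lemma \ref{HL}, for each $(x,y)\in K^{g,S}(R)$ there is $x'$ with
\[R^\be|y|^2+R^\be|x-x'|^2+c_1|x'|^p\leq R^p+C_1.\]
Hence
\begin{equation}\label{out}
K^{g,S}(R)\subset B_{CR}\qquad\text{for }C_1^{1/p}\leq R\leq S,
\end{equation}
where $C$ depends only on $c_1$ and $\al$. For small $\e$ the initial body satisfies \eqref{hyp}, with $\varphi(\cdot,S)=g$ on $|x|\leq LS$. Lemma \ref{frozen} gives
\[|\varphi(x,R)-g(x)|\leq C(|x|+b)^{p+\delta}R^{-\delta}\qquad\text{for }|x|+b\leq R\leq S.\]
These estimates are uniform in $S$ and $g$. By Blaschke's selection theorem and Lemma \ref{weak}, every sequence as in the statement subconverges to a $\Lambda$-elongated ancient solution with profile $g$. By Theorem \ref{main}(iii) there is only one such limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
A function $g$ as in the statement satisfies \eqref{G} for suitable constants, so Proposition \ref{exist} provides the solution.

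Suppose in addition that $g$ is smooth with $c\leq D^2g\leq C(1+|x|)^\be$. The initial hypersurface has the form considered in the proof of Lemma \ref{inner}, now with $\psi(\xi)=S^{-p}g(S\xi)$. For large $S$ it satisfies
\[|\xi|\leq C,\qquad|\psi(0)|\leq\tfrac14,\qquad cS^{-\be}\leq D^2\psi\leq C.\]
By convexity, $|D\psi|\geq c$ where $\psi\geq1/2$, so $\varrho$ is comparable to $S$. The hypersurface is therefore smooth, with $cS^{-\al}\leq\kappa_i\leq C/S$. In particular $F\leq CS^{-\al}$ and $F/\kappa_{\min}\leq C$ initially, with constants independent of $S$.

By the first inequality in \eqref{odes}, the bound on $F$ persists, with a larger constant, for a time $cS^p$. After that, the concavity in Lemma \ref{smooth} together with \eqref{in} and \eqref{out} bounds the speed. Thus $F\leq CR^{-\al}$ for $R_2\leq R\leq S$, where $R_2$ does not depend on $S$. The second inequality in \eqref{odes} now yields
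\[\max\frac F{\kappa_{\min}}\leq C+C\int_{R_2}^\infty R^{-\al}\,dR\leq C\]
in the same range.

By \eqref{in} and \eqref{out} there is $M$ such that the support function drops by at least $R$ in every direction between the times $MR$ and $R$. Using the concavity once more, $F\geq cR^{-\al}$ for $R_2\leq R\leq S/2M$. So on compact intervals of $R>R_2$ the principal curvatures lie in a compact subset of $\Gamma_+$, uniformly in $S$. By the Krylov and Schauder estimates, $K^g$ is smooth and strictly convex for $R>R_2$. Lemma \ref{smooth} covers the later times.
\end{proof}

\section{Counterexamples to Spherical Rigidity}\label{examples}

\begin{proof}[Proof of Corollary \ref{chaos}]
For $P\in\mathcal P$ put
\[G_P(s)=\tfrac\e2s^p\big(1+\eta P(\log s)\big),\qquad g_P(x)=G_P(|x|).\]
Fix $\eta\in(0,1/2)$ so small that $G_P'(s)/s$ and $G_P''(s)$ are comparable to $s^{p-2}$, uniformly in $P$. Then $g_P$ is convex and satisfies \eqref{G} with $b=C_1=0$. Let
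\[\mathcal K=\{K^{g_P}:P\in\mathcal P\}.\]
By Proposition \ref{exist}, these solutions shrink to the origin at $t=0$, with both radii comparable to $R$ at all times. The curvature bound follows as in the proof of Theorem \ref{main}(ii).

The map $P\mapsto K^{g_P}$ is continuous by Proposition \ref{exist}, and injective since a solution determines its profile. It is thus a homeomorphism onto $\mathcal K$. The dilation $R\mapsto\lambda K^{g,S}(R/\lambda)$ equals $K^{g_\lambda,\lambda S}$, where $g_\lambda=\lambda^pg(\cdot/\lambda)$. On $\mathcal K$ it therefore replaces $P$ by $P(\cdot-\log\lambda)$. This is the conjugacy.

(i) Constant functions $P$ give homothetic solutions, and non-constant periodic functions give the periodic ones.

(ii) By the Bebutov--Kakutani theorem \cite{Ka}, a flow without rest points on a compact metric space embeds in the translation flow on $C(\R,[0,1])$. Convolution with a small multiple of a Gaussian maps this space into $\mathcal P$. That map is continuous and injective, and it commutes with translations.

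(iii) The smooth, compactly supported elements of $\mathcal P$ are dense. Place translates of a countable dense set of them far apart, along sequences tending to $+\infty$ and to $-\infty$. We obtain a smooth $P\in\mathcal P$ whose translates in either direction accumulate at every point of $\mathcal P$.

The function $g(x)=G_P(\sqrt{1+|x|^2})$ satisfies all the hypotheses of Theorem \ref{main}(iv), so $K^g$ is smooth and strictly convex. The functions $g_\lambda$, $\lambda\leq1$, satisfy \eqref{G} uniformly, and their limit points as $\lambda\to0$ are exactly the $g_Q$ with $Q\in\mathcal P$. By Proposition \ref{exist}, the set of blow-down limits of $K^g$ is $\mathcal K$.

Similarly, the flow of the $C^2$ hypersurface $\{|y|^2+g_P(x)=1\}$ is $K^{g_P,1}$. By Proposition \ref{exist}, its dilations as $\lambda\to\infty$ accumulate exactly at $\mathcal K$.
\end{proof}

The last argument applies to any $P$ and gives explicit initial data.

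\begin{example}
Let $n=2$ and $F=|A|^5$, and let $c>0$ be small. The flow of the real analytic convex surface
\[y_1^2+y_2^2+cx^6=1\]
shrinks to a point and converges after rescaling to a non-round homothetic solution. Different values of $c$ give different limits. If $cx^6$ is replaced by $cx^6(1+\eta\sin\log|x|)$ with $\eta>0$ small, the surface is still convex and of class $C^5$. The rescaled flow is then asymptotic to a non-constant periodic orbit, and none of its blow-up limits is self-similar.
\end{example}

\begin{rem}\label{sharp}
The condition on the exponents cannot be weakened in Theorem \ref{main}(iv). Let $d=1$, suppose that $f(s,1,\dots,1)^\al\geq1+cs^\sigma$ for $0\leq s\leq1$, with equality at $s=0$, and let $\sigma\be\leq p$ with $\sigma\geq1$. This is the case for $|A|^\al$, suitably normalized, with $1<\al\leq3$. Suppose that a smooth symmetric solution has a profile $g$ which is not affine on a compact interval $I$. The computation in Lemma \ref{inner}, with $\psi=R^{-p}\varphi$, gives on $I$
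\[R^{-\al}\del_R\varphi=2+\be\psi-2w^{-\be/2}f(k,1,\dots,1)^\al\leq CR^{-2\al}-\big(f(k,1,\dots,1)^\al-1\big),\]
where now $k=-rr_{xx}/(1+r_x^2)=(\frac12+o(1))R^{-\be}\Phi_{xx}$. The mean of $k$ over $I$ is at least $cR^{-\be}$. By Jensen's inequality,
\[\frac d{dR}\int_I\varphi\,dx\leq CR^{-\al}-cR^{\al-\sigma\be}.\]
The last term is not integrable at infinity, which contradicts the convergence of $\varphi$.
\end{rem}

\end{document}
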